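\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Mat}{Mat}

\title{Finite unions of finitely generated commutative semigroups\\ are finitely presented and linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abu-Ghazalh and Ru\v{s}kuc proved that a finite disjoint union of copies of the free monogenic semigroup is finitely presented and residually finite. They asked whether the same holds for finite disjoint unions of finitely generated commutative semigroups. We prove that it does, and that disjointness is unnecessary. Moreover, every such semigroup embeds in a semigroup of rational matrices, its semigroup algebras embed in matrix algebras over fields, and its multiplication is definable in Presburger arithmetic.
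\end{abstract}

\section{Introduction}

\paragraph{Previous results.}
Suppose that a semigroup $S$ is a disjoint union of finitely many copies of the free monogenic semigroup. Abu-Ghazalh and Ru\v{s}kuc \cite{AR} proved that $S$ is finitely presented and residually finite. Abughazalah and Etingof \cite{AE} proved that $S$ has linear growth, and deduced that its semigroup algebras satisfy polynomial identities. Abughazalah \cite{A} solved the subsemigroup membership problem for $S$. The unions of two or three copies were classified in \cite{AMPR}.

Finite presentability and residual finiteness also pass to finite disjoint unions of groups \cite{Ru,Go}. For general subsemigroups both statements fail; see \cite{Ar} and the introduction of \cite{AR}. Question~5.1 of \cite{AR} asks whether every finite disjoint union of finitely generated commutative semigroups is (a) finitely presented and (b) residually finite. To our knowledge both parts have remained open.

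\paragraph{New results.}
We answer both parts affirmatively, in a stronger form.

\begin{main}
Let $S$ be a semigroup which is the union, not necessarily disjoint, of finitely many finitely generated commutative subsemigroups $S_1,\dots,S_n$.
\begin{enumerate}
\item[(A)] $S$ is finitely presented and satisfies the ascending chain condition on congruences.
\item[(B)] $S$ embeds in the multiplicative semigroup $\Mat_N(\Q)$ for some $N$. In particular, $S$ is residually finite.
\item[(C)] For every field $K$, the algebra $K[S]$ embeds in a matrix algebra over a rational function field $K(\tau_1,\dots,\tau_d)$. In particular, it satisfies a polynomial identity.
\item[(D)] $S$ is interpretable in Presburger arithmetic, so its first-order theory is decidable. The rational subsets of $S$ are effectively closed under Boolean operations, and their membership and equality problems are decidable.
\item[(E)] The growth function of $S$ is $\Theta(R^e)$, where $e$ is the largest of the growth degrees of $S_1,\dots,S_n$.
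\end{enumerate}
\end{main}

Nothing is assumed about products of elements of different $S_i$. Parts (A) and (B) contain the main theorem of \cite{AR}, parts (C) and (E) contain the results of \cite{AE}, and (D) contains the decidability results of \cite{A}. The algorithms in (D) are for a fixed $S$. The theorem also extends the classical results on a single finitely generated commutative semigroup due to R\'edei \cite{Re}, Mal'cev \cite{M43,M58}, Taitslin \cite{Ta}, and Eilenberg and Sch\"utzenberger \cite{ES}.

It also answers Question~5.3 of \cite{AR}.

\begin{cor}
If a semigroup is a finite union of monogenic subsemigroups, then all its subsemigroups satisfy (A)--(E). In particular, they are finitely presented.
\end{cor}

\begin{proof}
A subsemigroup is the union of its intersections with the monogenic pieces, and every subsemigroup of a monogenic semigroup is finitely generated.
\end{proof}

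Section~\ref{s:sharp} shows that finite generation of the $S_i$ cannot be weakened to finite generation of $S$.

\paragraph{Method.}
We replace the arithmetic progressions of \cite{AR} by the \emph{slices} of \cite{ES}. This gives (A) and the definability of multiplication (Section~\ref{s:fp}). The central step is Proposition~\ref{p:duo}: for each $g$ there is an $m$ such that $g^{2m}y$ is a \emph{right} multiple of $g^my$ for every $y$. From it we build a faithful representation, one left ideal at a time (Section~\ref{s:lin}).

\section{Preliminaries}\label{s:pre}

Throughout, $\N=\{0,1,2,\dots\}$, the order on $\N^k$ is componentwise, and $|\alpha|$ is the sum of the coordinates of $\alpha$. We abbreviate ``ascending chain condition'' to ACC.

Let $M$ be $S$ with a new identity adjoined. Fix $d$ and monoid homomorphisms
\[
\varphi_1,\dots,\varphi_n\colon\N^d\to M
\]
with images $T_i=S_i\cup\{1\}$. The $T_i$ cover $M$. The opposite monoid satisfies the same hypothesis, so every statement below has a left--right dual.

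By Dickson's lemma, every infinite sequence in $\N^k$ has an infinite nondecreasing subsequence. Hence every subset of $\N^k$ has finitely many minimal elements, and upward closed subsets satisfy ACC. We record two consequences.
\begin{enumerate}
\item[(D1)] Left ideals of $M$ satisfy ACC, because their preimages under the $\varphi_i$ are upward closed. We allow the empty left ideal.
\item[(D2)] An order-preserving map from $\N^k$ to a poset with ACC has finite image. Otherwise a sequence with pairwise distinct images would yield a strictly ascending chain.
\end{enumerate}

A \emph{linear} subset of $\N^k$ has the form $b+\N p_1+\dots+\N p_h$, with \emph{base} $b\in\N^k$ and \emph{periods} $p_j\in\N^k$. A \emph{semilinear} set is a finite union of linear sets. We use the following classical facts. The semilinear sets are, effectively, exactly the sets definable in Presburger arithmetic, the decidable first-order theory of $(\N,+)$ \cite{GS}. Every semilinear set is a finite union of linear sets each of which has linearly independent periods \cite{ES}.

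A set $R\subseteq\N^k$ is a \emph{slice} if, for all $r,u,v\in\N^k$,
\[
r,\ r+u,\ r+v\in R\quad\Longrightarrow\quad r+u+v\in R .
\]
The next lemma is due to Eilenberg and Sch\"utzenberger \cite{ES}. We include a short proof, along the lines of \cite{Hi}.

\begin{lemma}\label{l:slice}
Every slice $R$ is semilinear, and has a finite subset $B$ such that every slice containing $B$ contains $R$. The slices in $\N^k$ satisfy ACC.
\end{lemma}

\begin{proof}
We prove semilinearity by induction on $k$. We may assume $k>0$ and $R\ne\emptyset$. For $r\in R$ let $U_r$ be the upward closure of $\{u\in\N^k\setminus\{0\}:r+u\in R\}$. If $r\le r'$ are in $R$, the slice property gives $U_r\subseteq U_{r'}$. Choose $r$ with $U_r$ maximal, let $P$ be the finite set of minimal elements of $U_r$, and let $Q$ be the linear set with base $r$ and periods $P$. The slice property gives $Q\subseteq R$.

Let $r''\in R$ with $r''\ge r$, and take $r'\in Q$ maximal subject to $r'\le r''$. If $r'\ne r''$, then $r''-r'\in U_{r'}=U_r$ lies above an element of $P$, contrary to maximality. So $R\cap(r+\N^k)=Q$. The rest of $R$ lies in the finitely many hyperplanes $x_j=c$ with $c<r_j$. Each of them meets $R$ in a slice of dimension $k-1$, so $R$ is semilinear.

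A slice containing $b$ and all $b+p_j$ contains $b+\sum_j\N p_j$. This gives $B$. Finally, the union of an ascending chain of slices is a slice, and its finite set $B$ lies in some member of the chain.
\end{proof}

\section{Finite presentability and definability}\label{s:fp}

Part (i) of the next lemma is a multidimensional version of \cite[Lemma~2.4]{AR}.

\begin{lemma}\label{l:two}
Let $H$ be any monoid, let $g\in H$, and let $\varphi,\psi\colon\N^d\to H$ be homomorphisms. The following sets are slices:
\begin{enumerate}
\item[(i)] $\{(\alpha,\gamma):g\varphi(\alpha)=\psi(\gamma)\}$;
\item[(ii)] $\{(m,\alpha,\gamma):g^m\varphi(\alpha)=\varphi(\gamma)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $(\alpha,\gamma)$ and its translates by $(\alpha_1,\gamma_1)$ and $(\alpha_2,\gamma_2)$ belong to the set. Put $z=g\varphi(\alpha)=\psi(\gamma)$. Then $z\varphi(\alpha_j)=\psi(\gamma_j)z$ for $j=1,2$. Hence
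\[
g\varphi(\alpha+\alpha_1+\alpha_2)=z\varphi(\alpha_1)\varphi(\alpha_2)
=\psi(\gamma_1)\psi(\gamma_2)z=\psi(\gamma+\gamma_1+\gamma_2).
\]

(ii) Suppose that $(m,\alpha,\gamma)$ and its translates by $(m_j,\alpha_j,\gamma_j)$, $j=1,2$, belong to the set. With $z=\varphi(\gamma)$ we have $g^{m_j}z\varphi(\alpha_j)=z\varphi(\gamma_j)$. Hence
\[
g^{m_1+m_2}z\varphi(\alpha_1+\alpha_2)
=g^{m_2}z\varphi(\gamma_1)\varphi(\alpha_2)
=g^{m_2}z\varphi(\alpha_2)\varphi(\gamma_1)
=z\varphi(\gamma_1+\gamma_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (A)]
Take an alphabet $\Sigma=\{a_{ik}:1\le i\le n,\ 1\le k\le d\}$, where $a_{ik}$ represents the image under $\varphi_i$ of the $k$th basis vector. Put $w_i(\alpha)=a_{i1}^{\alpha_1}\cdots a_{id}^{\alpha_d}$. For $c\in\Sigma\cup\{1\}$, the set
\[
R(c,i,j)=\{(\alpha,\gamma):c\,w_i(\alpha)=w_j(\gamma)\text{ in }M\}
\]
is a slice. Choose a finite subset $B(c,i,j)$ as in Lemma~\ref{l:slice}. Let $M'$ be the monoid on $\Sigma$ with the finitely many relations
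\[
a_{ik}a_{il}=a_{il}a_{ik},\qquad
c\,w_i(\alpha)=w_j(\gamma)\quad\text{for }(\alpha,\gamma)\in B(c,i,j).
\]
These relations hold in $M$.

By Lemma~\ref{l:two}(i), applied in $M'$, the pairs $(\alpha,\gamma)$ with $c\,w_i(\alpha)=w_j(\gamma)$ in $M'$ form a slice. It contains $B(c,i,j)$, and hence $R(c,i,j)$. Since the $T_j$ cover $M$, induction on length now shows that every word equals some $w_j(\gamma)$ in $M'$. The case $c=1$ shows that two such words which are equal in $M$ are equal in $M'$. Thus $M'\cong M$.

It follows that $M$ has a finite presentation on a finite generating set contained in $S$. No nonempty word in these generators represents $1$, so the nontrivial relations form a semigroup presentation of $S$.

A congruence $\theta$ on $M$ is determined by the $n^2$ sets $\{(\alpha,\gamma):\varphi_i(\alpha)\mathrel\theta\varphi_j(\gamma)\}$. These are slices, by Lemma~\ref{l:two}(i) applied in $M/\theta$. Lemma~\ref{l:slice} gives ACC on congruences of $M$, and hence of $S$.
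\end{proof}

Call a subset of $M^a\times\N^b$ \emph{definable} if its preimage under each map $\varphi_{i_1}\times\dots\times\varphi_{i_a}\times\mathrm{id}$ is semilinear. A function is definable if its graph is. Definable relations are closed under Boolean operations and quantification over $\N$. They are also closed under quantification over $M$, since the $T_i$ cover $M$. By Lemmas~\ref{l:slice} and \ref{l:two}(i), equality, the maps $\varphi_i$, all singletons, and each map $x\mapsto gx$ are definable.

\begin{prop}\label{p:def}
For each $g\in M$, the map $(m,x)\mapsto g^mx$ is definable. The multiplication $M\times M\to M$ is definable.
\end{prop}

\begin{proof}
By Lemma~\ref{l:two}(ii), the following relation $E(m,x,x')$ is definable: $x$ and $x'$ lie in a common $T_i$, and $g^mx=x'$. We claim that $g^mx=z$ if and only if, for some $k\le n$, there are $x_t,x'_t\in M$ and $m_t\in\N$ $(1\le t\le k)$ with
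\[
x_1=x,\quad x'_k=z,\quad E(m_t,x_t,x'_t)\ \ (t\le k),\quad
x_{t+1}=gx'_t\ \ (t<k),\quad m=k-1+\sum_t m_t .
\]
Sufficiency is clear. For necessity, consider the sequence $x,gx,\dots,g^mx$. Choose a $T_i$ containing $x_1=x$, and let $x'_1$ be the last term of the sequence in this $T_i$. If terms remain, let $x_2$ be the next one and repeat. No $T_i$ is chosen twice, so the process stops after at most $n$ steps.

This proves the first assertion. Composing $d$ maps of this kind shows that $(\alpha,x)\mapsto\varphi_i(\alpha)x$ is definable for each $i$, which proves the second.
\end{proof}

For $x\in M$ put $\|x\|=\min\{|\alpha|:x=\varphi_i(\alpha)\text{ for some }i\}$.

\begin{cor}\label{c:norm}
There is a constant $C$ with $\|xy\|\le C(\|x\|+\|y\|+1)$ for all $x,y\in M$.
\end{cor}

\begin{proof}
Write each set $\{(\alpha,\beta,\gamma):\varphi_i(\alpha)\varphi_j(\beta)=\varphi_k(\gamma)\}$ as a finite union of linear sets. Express a point $(\alpha,\beta,\gamma)$ of one of them through the base and periods, and delete all periods of the form $(0,0,\delta)$. At most $|\alpha|+|\beta|$ periods remain, counted with multiplicity. We obtain a point $(\alpha,\beta,\gamma')$ of the same linear set with $|\gamma'|\le C(|\alpha|+|\beta|+1)$.
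\end{proof}

\section{Uniform divisibility of powers}\label{s:duo}

\begin{lemma}\label{l:grid}
For all $g,a,w\in M$ there are $i\ge0$ and $e\ge1$ such that $g^{i+e}aw^j\in g^iaw^jM$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Put $A(i,j)=g^iaw^j$. It suffices to prove the lemma after replacing $(g,a,w)$ by any triple $(g^b,g^{i_0}aw^{j_0},w^c)$ with $b,c\ge1$. We first use such replacements to obtain $r,s\in M$ with the following properties:
\begin{enumerate}
\item[(a)] for each $i$, we have $rA(i,j)=A(i,j+1)$ for all sufficiently large $j$;
\item[(b)] for each $j$, we have $A(i,j)s=A(i+1,j)$ for all sufficiently large $i$.
\end{enumerate}

By Proposition~\ref{p:def}, each set $\{(i,j,\gamma):A(i,j)=\varphi_l(\gamma)\}$ is a finite union of linear sets. The projections of all these linear sets cover $\N^2$. So one of them has both a period $(0,c,\delta)$ with $c>0$ and a period $(b,c',\delta')$ with $b>0$. Indeed, on any other linear set either $i$ is constant or $j/(i+1)$ is bounded, and finitely many such sets cannot cover $\N^2$.

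Let $(i_0,j_0,\gamma_0)$ be the base of this linear set, and put $r=\varphi_l(\delta)$ for the corresponding $l$. For every $k\ge0$ we have
\[
rA(i_0+bk,j)=A(i_0+bk,j+c)
\]
when $j=j_0+c'k$. Right multiplication by powers of $w$ extends this to all larger $j$. Thus (a) holds for the triple $(g^b,g^{i_0}a,w^c)$. A further replacement preserves (a), with $r$ replaced by a power. So the dual argument lets us arrange (b) as well.

Put $k_0=0$. Given $k_t$, use (a) to choose $J_t$, and then (b) to choose $k_{t+1}>k_t$, so that
\begin{align}
rA(i,j)&=A(i,j+1)&&\text{for }i\in\{k_t,k_t+1\},\ j\ge J_t,\label{e:1}\\
A(i,J_t)s&=A(i+1,J_t)&&\text{for }i\ge k_{t+1}.\label{e:2}
\end{align}
Let $D$ be any integer large enough that
\begin{equation}\label{e:3}
rA(i,j)=A(i,j+1)\qquad\text{for }i\le 2k_n+1,\ j\ge D.
\end{equation}
Two of the $n+1$ elements $h_t=r^Dg^{k_t}$ $(0\le t\le n)$ lie in the same $T_l$. Thus $h_th_u=h_uh_t$ for some $t<u$. For $\epsilon\in\{0,1\}$, equations \eqref{e:1} and \eqref{e:3} give the first equality in
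\[
A(k_t+k_u+\epsilon,\,J_t+2D)=h_uh_tA(\epsilon,J_t)
=h_th_uA(\epsilon,J_t)=h_tr^DA(k_u+\epsilon,J_t).
\]
By \eqref{e:2}, $A(k_u+1,J_t)=A(k_u,J_t)s$. Therefore
\[
A(k_t+k_u+1,\,J_t+2D)=A(k_t+k_u,\,J_t+2D)\,s .
\]
Multiplying on the left by $g^{2k_n-k_t-k_u}$, we get $A(2k_n+1,j)=A(2k_n,j)s$ for some $j\ge2D$. As $D$ is arbitrarily large and $k_n$ does not depend on $D$, the lemma follows.
\end{proof}

\begin{prop}\label{p:duo}
For every finite $G\subseteq M$ there is $m\ge1$ such that
\[
ug^{2m}v\in (ug^mv)M\cap M(ug^mv)\qquad\text{for all }g\in G,\ u,v\in M.
\]
\end{prop}

\begin{proof}
Fix $g$. For each $l$, Proposition~\ref{p:def} shows that
\[
B_l=\{(m,\alpha):\ g^{m+e}\varphi_l(\alpha)\notin g^m\varphi_l(\alpha)M\text{ for all $e$ with }1\le e\le m\}
\]
is semilinear. Suppose that $m$ is unbounded on $B_l$. Then $B_l$ contains a progression $(m_0+j\kappa,\alpha_0+j\delta)$, $j\in\N$, with $\kappa\ge1$. Apply Lemma~\ref{l:grid} with $a=\varphi_l(\alpha_0)$ and $w=\varphi_l(\delta)$. It gives $i$, $e$ and a value of $j$ such that $g^{i+e}aw^j\in g^iaw^jM$ and $m_0+j\kappa\ge\max(i,e)$. Left multiplication by $g^{m_0+j\kappa-i}$ contradicts the definition of $B_l$.

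Hence there is $m_1\ge1$ such that, for every $y\in M$, we have $g^{m_1+e}y=g^{m_1}yt$ for some $1\le e\le m_1$ and $t\in M$. It follows that $g^{m+ke}y=g^myt^k$ for all $m\ge m_1$ and $k\ge0$. So $g^{2m}y\in g^myM$ for all $y$, whenever $m$ is a positive multiple of $m_1!$.

Dually, $yg^{2m}\in Myg^m$ for all $y$, whenever $m$ is a positive multiple of a suitable integer. Take a common multiple over all $g\in G$. Multiply $g^{2m}v\in g^mvM$ on the left by $u$, and $ug^{2m}\in Mug^m$ on the right by $v$.
\end{proof}

Call $\psi\colon\N^k\to M$ \emph{affine} if $\psi(\beta)=c\chi(\beta)$, where, for some $i$, $c\in T_i$ and $\chi\colon\N^k\to T_i$ is a monoid homomorphism. We allow $k=0$. An affine map is \emph{tame} if
\[
u\psi(\beta')v\in\bigl(u\psi(\beta)v\bigr)M\cap M\bigl(u\psi(\beta)v\bigr)
\qquad\text{whenever }\beta\le\beta'\text{ and }u,v\in M.
\]

\begin{lemma}\label{l:tame}
For every affine $\psi\colon\N^k\to M$ there is $m\ge1$ with the following property. If $\alpha\in\N^k$ and $E=\{j:\alpha_j\ge m\}$, then the map $\beta\mapsto\psi(\alpha+m\beta)$ on $\N^E\subseteq\N^k$ is tame. Consequently, $M$ is covered by the images of finitely many tame maps.
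\end{lemma}

\begin{proof}
Apply Proposition~\ref{p:duo} to the images $g_j$ of the basis vectors under $\chi$. For $j\in E$ we can write $\psi(\alpha+m\beta)=g_j^mz$, and increasing $\beta_j$ by $1$ changes this to $g_j^{2m}z$. So the tameness condition holds for one step, and hence for any number of steps. For the last assertion take $\psi=\varphi_i$ and let $\alpha$ range over $\{0,\dots,2m-1\}^d$.
\end{proof}

For $y\in M$ and a left ideal $L$, put
\[
\lambda(y)=\{(s,s'):sy=s'y\},\qquad
\rho(y)=\{(t,t'):yt=yt'\},\qquad
(L:y)=\{s:sy\in L\}.
\]
Then $\lambda(y)\subseteq\lambda(yt)$ and $\rho(y)\subseteq\rho(sy)$, and $(L:y)$ is a left ideal.

\begin{lemma}\label{l:ann}
The families $\{\lambda(y):y\in M\}$ and $\{\rho(y):y\in M\}$ satisfy ACC.
\end{lemma}

\begin{proof}
Let $\psi=c\chi$ and $\psi'=c'\chi'$ be tame. We claim that $\{(\beta,\beta'):\psi(\beta)y=\psi'(\beta')y\}$ is a slice. Suppose it contains $(\beta,\beta')$ and its translates by $(\delta,\delta')$ and $(\epsilon,\epsilon')$. With $z=\psi(\beta)y=\psi'(\beta')y$, we have
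\[
\chi(\delta)z=\chi'(\delta')z,\qquad \chi(\epsilon)z=\chi'(\epsilon')z .
\]
By tameness, $\chi(\epsilon)z=\psi(\beta+\epsilon)y=zt$ for some $t$. Hence
\[
\chi(\delta)\chi(\epsilon)z=\chi(\delta)zt=\chi'(\delta')zt=\chi'(\delta')\chi'(\epsilon')z,
\]
which proves the claim.

Fix finitely many tame maps covering $M$. The relation $\lambda(y)$ is determined by its preimages under pairs of these maps, and these preimages are slices. Lemma~\ref{l:slice} gives ACC. The statement for $\rho$ is dual.
\end{proof}

The next argument is in the spirit of the well-quasi-order criterion for regularity in \cite{EHR}.

\begin{lemma}\label{l:res}
For a fixed left ideal $L$, there are only finitely many distinct sets $\{u\in M:xu\in L\}$ with $x\in M$.
\end{lemma}

\begin{proof}
If $\psi$ is tame, then $\beta\mapsto(L:\psi(\beta))$ is order-preserving. By (D1), (D2) and Lemma~\ref{l:tame}, there are only finitely many sets $(L:u)$. The set $\{u:xu\in L\}$ is determined by which of them contain $x$.
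\end{proof}

\section{Faithful matrix representations}\label{s:lin}

Let $F$ be a field with nonzero elements $\tau_1,\dots,\tau_d$ such that the monomials $\tau^\gamma=\prod_j\tau_j^{\gamma_j}$, $\gamma\in\Z^d$, are pairwise distinct. We use the same notation for $\gamma\in\Z^e$ with $e\le d$. A \emph{monomial vector} in $F^q$ is a vector $\tau^\gamma v_k$, where $v_1,\dots,v_q$ is the standard basis.

\begin{prop}\label{p:layer}
Let $L\ne M$ be a left ideal. There are a left ideal $L'\supsetneq L$, an integer $q$, a map $f\colon L'\to F^q$, and linear maps $\Lambda_s\colon F^q\to F^q$ $(s\in M)$ such that:
\begin{enumerate}
\item[(i)] $f$ vanishes on $L$ and maps $L'\setminus L$ injectively to monomial vectors;
\item[(ii)] $f(sz)=\Lambda_sf(z)$ for all $s\in M$ and $z\in L'$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: an affine subset of largest dimension.}
By Lemma~\ref{l:ann}, choose $x\notin L$ with $\rho(x)$ maximal among the elements outside $L$. Put $X=Mx\setminus L$. By maximality,
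\begin{equation}\label{e:rho}
\rho(z)=\rho(x)\qquad\text{for all }z\in X.
\end{equation}
By (D1), $L$ is a finite union of principal left ideals, so $X$ is definable.

For each $z\in X$ select the least pair $(i,\alpha)$ with $\varphi_i(\alpha)=z$, ordering pairs first by $|\alpha|$ and then lexicographically. This selection is definable. So for each $i$ the selected vectors $\alpha$ form a finite union of linear sets with linearly independent periods. Let $e\le d$ be the largest number of periods in any of these linear sets. Then there is a constant $C_1$ with
\begin{equation}\label{e:count}
\#\{z\in X:\|z\|\le R\}\le C_1R^e\qquad(R\ge1).
\end{equation}
A linear set with $e$ periods gives an injective affine map $\psi\colon\N^e\to M$ with image in $X$.

By Lemma~\ref{l:tame} with $\alpha=(m,\dots,m)$, we may assume that $\psi$ is tame. Then
\[
\beta\longmapsto\bigl(\lambda(\psi(\beta)),\,(L:\psi(\beta))\bigr)
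\]
is order-preserving. By Lemma~\ref{l:ann} and (D1) it attains a maximal value, say at $\beta_0$. After replacing $\psi$ by $\beta\mapsto\psi(\beta_0+\beta)$, this map is constant.

Write $\psi(\beta)=y\chi(\beta)=\chi(\beta)y$ with $y=\psi(0)\in X$, and put
\[
Y=My\setminus L\subseteq X,\qquad L'=L\cup My .
\]
Since $sy\chi(\beta)=s\chi(\beta)y$, right multiplication by $\chi(\beta)$ maps $My$ into itself. This action of $\N^e$ has three properties.
\begin{enumerate}
\item[(1)] Each $\chi(\beta)$ acts injectively on $My$, because $\lambda(y\chi(\beta))=\lambda(y)$.
\item[(2)] For $z\in My$, we have $z\chi(\beta)\in L$ if and only if $z\in L$, because $(L:y\chi(\beta))=(L:y)$.
\item[(3)] For $z\in Y$, the map $\beta\mapsto z\chi(\beta)$ is injective. Indeed, this holds for $z=y$, and $\rho(z)=\rho(y)$ by \eqref{e:rho}.
\end{enumerate}

\emph{Step 2: finitely many orbits.}
For $z,z'\in Y$ write $z\sim z'$ if $z\chi(\beta)=z'\chi(\beta')$ for some $\beta,\beta'\in\N^e$. This is an equivalence relation, since the $\chi(\beta)$ commute.

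Suppose that $z_1,\dots,z_q\in Y$ are pairwise inequivalent, and take an integer $R\ge1$ exceeding all $\|z_k\|$. By (2) and (3), the elements
\[
z_k\chi(\beta),\qquad 1\le k\le q,\quad \beta\in\{0,\dots,R-1\}^e,
\]
are $qR^e$ distinct elements of $X$. Since $\chi$ is a homomorphism into a single $T_i$, we have $\|\chi(\beta)\|=O(|\beta|)$. By Corollary~\ref{c:norm}, all these elements therefore have norm at most $C_2R$, where $C_2\ge1$ is independent of $q$, $R$ and the $z_k$. Now \eqref{e:count} gives $q\le C_1C_2^e$. So $\sim$ has finitely many classes. Fix representatives $z_1,\dots,z_q$ of all of them.

\emph{Step 3: the map $f$.}
Put $f=0$ on $L$. For $z\in Y$ choose $k,\beta,\beta'$ with $z\chi(\beta)=z_k\chi(\beta')$, and put
\[
f(z)=\tau^{\beta'-\beta}v_k .
\]
The index $k$ is unique. If also $z\chi(\gamma)=z_k\chi(\gamma')$, then $z_k\chi(\beta'+\gamma)=z_k\chi(\gamma'+\beta)$, so $\beta'-\beta=\gamma'-\gamma$ by (3). Thus $f$ is well defined.

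Suppose that $z'\in Y$ and $f(z')=f(z)$. Then $z'\chi(\gamma)=z_k\chi(\gamma')$ for some $\gamma,\gamma'$ with $\gamma'-\gamma=\beta'-\beta$. Hence
\[
z\chi(\beta+\gamma)=z_k\chi(\beta'+\gamma)=z_k\chi(\gamma'+\beta)=z'\chi(\beta+\gamma),
\]
and $z=z'$ by (1). This proves (i).

By the definition of $f$ and by (2), $f(z\chi(\delta))=\tau^\delta f(z)$ for all $z\in My$ and $\delta\in\N^e$. Define $\Lambda_sv_k=f(sz_k)$. If $z\in Y$ and $z\chi(\beta)=z_k\chi(\beta')$, then
\[
\tau^\beta f(sz)=f(sz\chi(\beta))=f(sz_k\chi(\beta'))=\tau^{\beta'}\Lambda_sv_k ,
\]
so $f(sz)=\Lambda_sf(z)$. For $z\in L$ both sides of (ii) vanish.
\end{proof}

We now use the standard construction of a representation from the translates of a function.

\begin{lemma}\label{l:module}
Let $f$ be as in Proposition~\ref{p:layer}, extended by zero to all of $M$. There is a finite-dimensional right $F[M]$-module $W$ such that every element $\sum c_xx$ annihilating $W$ satisfies $\sum c_xf(x)=0$.
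\end{lemma}

\begin{proof}
The functions $h\colon M\to F^q$ form a right $F[M]$-module under $(h\cdot x)(u)=h(xu)$. Let $W$ be the submodule generated by $f$. Since $(f\cdot x)(1)=f(x)$, only finite-dimensionality needs proof.

Put $D(x)=\{u:xu\in L'\}$. By Lemma~\ref{l:res}, $D(x)$ takes finitely many values. For each value $D$ and each $i$, the set $\{\alpha:D(\varphi_i(\alpha))=D\}$ has finitely many minimal elements. So there is a finite $X_0\subseteq M$ such that every $x\in M$ can be written as
\[
x=px_0\qquad\text{with }p\in M,\ x_0\in X_0,\ D(x)=D(x_0).
\]
Then $f(xu)=\Lambda_pf(x_0u)$ for all $u\in M$. For $u\in D(x_0)$ this is Proposition~\ref{p:layer}(ii), and otherwise both sides are zero. Thus $W$ lies in the sum of the spaces $\{\Lambda\circ(f\cdot x_0):\Lambda\in\operatorname{End}(F^q)\}$ over $x_0\in X_0$. Hence $\dim W\le q^2\,\#X_0$.
\end{proof}

\begin{proof}[Proof of (B) and (C)]
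Apply Proposition~\ref{p:layer} repeatedly, starting with the empty left ideal. By (D1) we obtain a finite chain
\[
\emptyset=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_p=M,
\]
with maps $f_j$ and modules $W_j$ for the pairs $L_{j-1}\subsetneq L_j$. The direct sum of the $W_j$ gives an algebra homomorphism $\pi\colon F[M]\to\Mat_N(F)$.

Suppose that $0\ne\xi=\sum c_xx\in\ker\pi$. Let $j$ be least such that $L_j$ contains the support of $\xi$. By Lemma~\ref{l:module},
\begin{equation}\label{e:rel}
\sum_{x\in L_j\setminus L_{j-1}}c_xf_j(x)=0 .
\end{equation}
Here some coefficient is nonzero, and the $f_j(x)$ are distinct monomial vectors.

For (B), take $F=\Q$ and let $\tau_1,\dots,\tau_d$ be distinct primes. If $\xi=x-x'$ with $x\ne x'$, then \eqref{e:rel} says that a monomial vector is zero or that two distinct monomial vectors are equal. Both are impossible, so $\pi$ is injective on $M$.

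Since $M$ is finitely generated, its image lies in $\Mat_N(\Z[1/b])$ for some integer $b\ge1$. Two distinct matrices in this ring remain distinct modulo every sufficiently large prime. Hence $S$ is residually finite.

For (C), take $F=K(\tau_1,\dots,\tau_d)$ with independent indeterminates $\tau_j$. Distinct monomial vectors are now linearly independent over $K$. So \eqref{e:rel} is impossible for $\xi\in K[M]$, and $\pi$ is injective on $K[M]$.
\end{proof}

\section{Rational subsets and growth}

Let $\Sigma$ be the alphabet of Section~\ref{s:fp}, with a fixed linear order. A \emph{rational subset} of $M$ is the image of a regular language over $\Sigma$. The rational subsets of $S$ are those not containing $1$.

A word is \emph{$k$-divided} if it has a factor $x_1\cdots x_k$, with all $x_j$ nonempty, such that every nonidentity permutation of the $x_j$ gives a lexicographically smaller word. Shirshov's height theorem \cite{Sh} states that every word which is not $k$-divided is a product of at most $H$ powers of words of length at most $k$. Here $H$ is computable from $k$ and $\#\Sigma$; see \cite{BK} for explicit bounds. In particular, one can compute nonempty words $w_1,\dots,w_h$ such that $w_1^*\cdots w_h^*$ contains all words which are not $k$-divided. Our use of this theorem follows Restivo and Reutenauer \cite{RR}.

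\begin{lemma}\label{l:bounded}
Given a regular language $\mathcal L\subseteq\Sigma^*$, one can compute nonempty words $w_1,\dots,w_h$ with the following property. For every element of the image of $\mathcal L$ in $M$, one of its shortest representatives in $\mathcal L$ lies in $w_1^*\cdots w_h^*$.
\end{lemma}

\begin{proof}
Take a deterministic automaton for $\mathcal L$ with $q$ states. By Ramsey's theorem, choose $k$ such that every colouring of the pairs from $\{0,\dots,k\}$ with $nq$ colours has a monochromatic triangle. Given an element of the image, let $w$ be the lexicographically least of its shortest representatives in $\mathcal L$. It suffices to show that $w$ is not $k$-divided.

Suppose that $w=ux_1\cdots x_kv$ is a $k$-division. Let $\sigma_i$ be the state reached after reading $ux_1\cdots x_i$. Enlarging $k$ at the outset to $q(k+1)$, and keeping only the cut points at which a most frequent state occurs, we may assume that all the $\sigma_i$ are equal. This is legitimate because merging consecutive factors, and absorbing initial or final factors into $u$ or $v$, turns a division into a division.

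Colour the pair $i<j$ by an index $l$ such that $x_{i+1}\cdots x_j$ represents an element of $T_l$. A monochromatic triangle gives two adjacent factors of $w$ which commute in $M$ and label loops at the same state. Interchanging them gives a smaller word of $\mathcal L$ with the same length and the same value, a contradiction.
\end{proof}

\begin{proof}[Proof of (D)]
Equality, multiplication and the subset $S=M\setminus\{1\}$ are definable. This interprets $S$ in Presburger arithmetic, so its first-order theory is decidable.

Let $\mathcal L$ be regular, and take $w_1,\dots,w_h$ as in Lemma~\ref{l:bounded}. The set
\[
\{(m_1,\dots,m_h):w_1^{m_1}\cdots w_h^{m_h}\in\mathcal L\}
\]
is effectively semilinear, because powers in the finite transition monoid are eventually periodic. Using the formulas for multiplication, we can compute for each $w_j$ a pair $(i,\delta)$ such that $w_j$ represents $\varphi_i(\delta)$. Then $w_j^m$ represents $\varphi_i(m\delta)$. So the image of $\mathcal L$ is effectively definable.

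Conversely, a definable subset of $M$ is a finite union of images of linear sets under the $\varphi_i$, and so is effectively rational. The remaining assertions follow from the decidability of Presburger arithmetic.
\end{proof}

\begin{proof}[Proof of (E)]
Let $\ell$ be word length with respect to $\Sigma$. Clearly $\ell(x)\le\|x\|$. By Lemma~\ref{l:bounded} with $\mathcal L=\Sigma^*$, there are fixed $w_1,\dots,w_h\in M$ such that every $x$ equals $w_1^{m_1}\cdots w_h^{m_h}$ with $\sum m_j\le\ell(x)$. We have $\|w_j^{m}\|\le m\|w_j\|$. Applying Corollary~\ref{c:norm} $h-1$ times gives $\|x\|\le C'(\ell(x)+1)$ for a constant $C'$.

Thus the ball of radius $R$ in $M$ contains the ball of radius $R$ in each $T_i$, and is contained in the union of the balls of radius $C'(R+1)$ in the $T_i$. Each $T_i$, being finitely generated and commutative, has growth $\Theta(R^{e_i})$ for an integer $e_i$. The result follows.
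\end{proof}

\section{The pieces must be finitely generated}\label{s:sharp}

\begin{prop}
There is a finitely generated semigroup which is a union of three commutative subsemigroups and is neither finitely presented nor residually finite.
\end{prop}

\begin{proof}
Let $G$ be an infinite cyclic group with generator $g$. For $0\in X\subseteq\Z$ put
\[
S_X=G\cup\{a_k:k\in\Z\}\cup\{b_k:k\in\Z\}\cup\{z,0\}.
\]
Extend the multiplication of $G$ by
\[
a_kg^l=a_{k+l},\qquad g^lb_k=b_{k+l},\qquad a_kb_l=z\ \text{ if }k+l\in X,
\]
and let all other products be $0$. A triple product can be nonzero only if it has one of the types $GGG$, $aGG$, $GGb$, $aGb$, and in these cases both bracketings agree. So $S_X$ is a semigroup. It is generated by $g,g^{-1},a_0,b_0$. It is the union of $G$ and the two null semigroups $\{a_k:k\in\Z\}\cup\{0\}$ and $\{b_k:k\in\Z\}\cup\{z,0\}$.

Consider $S_{\{0\}}$. A homomorphism to a finite semigroup identifies $g^0$ with some $g^k$, $k>0$. It therefore identifies $z=a_0g^0b_0$ with $0=a_0g^kb_0$. So $S_{\{0\}}$ is not residually finite.

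Any finite set of relations of $S_{\{0\}}$ also holds in $S_{\{0,k\}}$ once $k$ exceeds the lengths of all the words involved. But $a_0g^kb_0=a_0^2$ holds in $S_{\{0\}}$ and fails in $S_{\{0,k\}}$. So $S_{\{0\}}$ is not finitely presented.
\end{proof}

\end{document}
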